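\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title[A short proof of the anisotropic Alexandrov theorem]{A short proof of the Alexandrov theorem for higher order anisotropic mean curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Li, Ma and Ge showed that a closed embedded hypersurface of $\R^{n+1}$ with constant $r$-th anisotropic mean curvature is a translated and rescaled Wulff shape. We give a short, self-contained proof for all $1\leq r\leq n$. It rests on one polynomial, the Jacobian of the anisotropic normal map, and needs neither G{\aa}rding's theory, nor the Newton--Maclaurin inequalities, nor the classification of umbilical hypersurfaces.
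\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth positive function $F$ on the unit sphere $S^n\subset\R^{n+1}$, and assume that
\begin{equation}\label{convex}
A_F:=D^2F+FI\quad\text{is positive definite at every point of }S^n,
\end{equation}
where $D^2F$ is the Hessian of $F$ on the sphere. The Wulff shape $W_F$ is the image of
\[
\phi\colon S^n\to\R^{n+1},\qquad \phi(z)=F(z)z+(\grad_{S^n}F)_z .
\]

Throughout, $X\colon M\to\R^{n+1}$ is a smooth closed hypersurface with unit normal $\nu\colon M\to S^n$. Closed means compact, connected and without boundary. The eigenvalues $\lambda_1,\dots,\lambda_n$ of
\[
S_F=-\dif(\phi\circ\nu)=-A_F\circ\dif\nu
\]
are the anisotropic principal curvatures. The anisotropic mean curvatures $H^F_0=1,H^F_1,\dots,H^F_n$ are determined by
\begin{equation}\label{J}
J(p,t):=\prod_{i=1}^n\bigl(1-t\lambda_i(p)\bigr)=\sum_{k=0}^n\binom nk H^F_k(p)\,(-t)^k .
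\end{equation}

For $F\equiv1$ these are the usual mean curvatures $H_k$, and the following result is due to Alexandrov \cite{A} for $r=1$ and to Ros \cite{Ro} in general. A second proof was found by Montiel and Ros \cite{MR}.

\begin{theorem}[\cite{A}, \cite{Ro}]\label{iso}
Round spheres are the only closed embedded hypersurfaces of $\R^{n+1}$ on which one of $H_1,\dots,H_n$ is constant.
\end{theorem}

He, Li, Ma and Ge extended it to every $F$, which for $r=1$ answered a question of Morgan \cite{M}. Their theorem is the subject of this paper.

\begin{theorem}[\cite{HLMG}]\label{main}
Suppose that $X\colon M\to\R^{n+1}$ is closed and embedded, that $\nu$ is either of its unit normals, and that $H^F_r$ is constant for some $r\in\{1,\dots,n\}$. Then $H^F_1$ is a nonzero constant, and $X(M)$ is a translate of $\rho W_F$ with $\rho=-1/H^F_1$.
\end{theorem}

The proof in \cite{HLMG} has four ingredients: an anisotropic version of the Heintze--Karcher inequality \cite{HK}, obtained from a study of the $F$-cut locus; the Minkowski formulas of \cite{HL}; G{\aa}rding's inequalities \cite{G}; and the classification of anisotropically umbilical hypersurfaces. The first ingredient has since been proved by a flow \cite{MX}, by the ABP method \cite{XZ}, by means of the anisotropic torsion function \cite{DMMN}, \cite{SP}, and for nonsmooth sets \cite{HS}. The simplest route to Theorem \ref{main} that we know is the closed case of the work of Jia, Wang, Xia and Zhang \cite{JWXZ}. They replace the cut locus by Wulff shapes touching $M$ from inside. They then compute the Minkowski formulas, use the umbilical classification of \cite{HLMG} for the equality case, and conclude by Ros's argument.

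We keep the plan of Montiel and Ros, which compares two evaluations of the enclosed volume, and the touching argument of \cite{JWXZ}. The simplification lies in what can be removed around them.
\begin{enumerate}
\item The volume estimate is stopped at the first focal point. After scaling to $H^F_r=1$, it forces the largest $\lambda_i$ to be $1$, and hence $S_F=I$. So there is no equality case to analyse, no umbilical classification, and no separate argument for curves.
\item With this scaling, the only algebra needed is $H^F_k\geq1$ for $k\leq r$. Rolle's theorem and the inequality of arithmetic and geometric means give it directly, in place of the results of G{\aa}rding and Newton--Maclaurin.
\item The Minkowski formula is one coefficient in the volume of a thin shell, computed with the same Jacobian as the volume estimate. No divergence on $M$ and no curvature of a parallel hypersurface is calculated.
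\item The dual norm of $F$, its distance function and the global convexity of $W_F$ play no part.
\end{enumerate}
Sections \ref{pre}--\ref{pf} contain the whole proof. Beyond calculus, they use only the fact that $M$ bounds a domain and the area formula, stated in \eqref{area}.

\begin{remark}
The individual devices are not new. Reducing the degree by Rolle's theorem is classical \cite{HLP}, \cite{G}, and spreading positivity from one point by connectedness appears in \cite{K} and \cite{MR}. Minkowski formulas are obtained by comparing coefficients in \cite{MR} and \cite{JWXZ}; the version with volumes is the Steiner polynomial argument of convex geometry. For $F\equiv1$, remainder terms in the Heintze--Karcher inequality are studied in \cite{KPW} and \cite{L}.
\end{remark}

\section{Preliminaries}\label{pre}

The definition of $\phi$ gives
\begin{equation}\label{phi}
\langle\phi(z),z\rangle=F(z)>0,\qquad \dif\phi_z=A_F\colon z^\perp\to z^\perp .
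\end{equation}
Thus $\phi$ is an immersion with unit normal $z$ at $\phi(z)$. We identify $T_pM$ with $\nu(p)^\perp$. The second fundamental form of $M$ is then
\begin{equation}\label{II}
h(v,w)=-\langle\dif\nu(v),w\rangle=\langle A_F^{-1}S_Fv,w\rangle .
\end{equation}
Since $h$ is symmetric, $S_F$ is self-adjoint for the inner product $\langle A_F^{-1}\cdot,\cdot\rangle$. So $S_F$ is diagonalizable over $\R$, and its largest eigenvalue $\lambda_{\max}$ is continuous on $M$. Where $h$ is definite, all the $\lambda_i$ have the sign of $h$.

\begin{lemma}\label{alg}
If $H^F_r\equiv1$ and all the $\lambda_i$ are positive at some point, then $H^F_k\geq1$ on $M$ for $0\leq k\leq r$.
\end{lemma}

\begin{proof}
The set $U$ where $H^F_1,\dots,H^F_r>0$ is open and nonempty. Fix a point of $U$. The polynomial $\prod_i(x+\lambda_i)=\sum_k\binom nkH^F_kx^{n-k}$ has only real zeros. By Rolle's theorem so does its derivative of order $n-r$. Dividing this derivative by $n!/r!$, we get
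\[
\sum_{k=0}^r\binom rkH^F_k\,x^{r-k}=\prod_{j=1}^r(x+\mu_j),
\]
where $\mu_j>0$ because the coefficients are positive. Hence $H^F_k$ is the arithmetic mean of the $\binom rk$ products $\mu_{j_1}\cdots\mu_{j_k}$, $j_1<\dots<j_k$. Their geometric mean is $(\mu_1\cdots\mu_r)^{k/r}=(H^F_r)^{k/r}=1$, so $H^F_k\geq1$.

Therefore $U$ is also the closed set where $H^F_1,\dots,H^F_r\geq1$. As $M$ is connected, $U=M$.
\end{proof}

\section{The anisotropic normal map}

In this section and the next, $M$ is embedded and is identified with $X(M)$. It bounds a compact domain $D$ of volume $V$, and $\nu$ is the inner normal. Put
\[
\Psi\colon M\times\R\to\R^{n+1},\qquad \Psi(p,t)=p+t\,\phi(\nu(p)).
\]
On $T_pM$ the differential of $\Psi$ is $I-tS_F$, which takes values in $T_pM$. The normal component of $\partial_t\Psi$ is $F(\nu)$. So, with $J$ as in \eqref{J},
\begin{equation}\label{jac}
|\det\dif\Psi|=F(\nu)\,|J| .
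\end{equation}

\begin{lemma}\label{cover}
Every interior point $y$ of $D$ can be written as $\Psi(p,t)$ with $t>0$ and $t\lambda_{\max}(p)\leq1$.
\end{lemma}

\begin{proof}
By compactness there is a least $t>0$ for which $\Sigma=y-tW_F$ meets $M$, say at $p=y-t\phi(z)$. Then $D$ contains $\Sigma$ and the segment from $p$ to $y$. Hence $\Sigma$ is tangent to $M$ at $p$, and $\nu(p)=\pm z$. The segment leaves $p$ in the direction $\phi(z)$, so $\langle\phi(z),\nu(p)\rangle\geq0$. By \eqref{phi}, $\nu(p)=z$, that is, $y=\Psi(p,t)$.

By \eqref{phi} again, the second fundamental form of $\Sigma$ at $p$ with respect to $z$ is $t^{-1}\langle A_F^{-1}\cdot,\cdot\rangle$. Near $p$, write $M$ and $\Sigma$ as graphs over $T_pM$, with height measured along $z$. Since $\Sigma\subset D$, it lies above $M$, and comparing Hessians at $p$ gives $h\leq t^{-1}\langle A_F^{-1}\cdot,\cdot\rangle$. Evaluating on an eigenvector of $S_F$ and using \eqref{II}, we find $\lambda_{\max}(p)\leq1/t$.
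\end{proof}

\section{An integral identity and an integral inequality}

We use \eqref{jac} twice: on a thin shell, where $\Psi$ is injective, and on a region whose image covers $D$. The first use gives the Minkowski formula of He and Li \cite{HL}.

\begin{lemma}\label{mink}
For $1\leq r\leq n$,
\begin{equation}\label{minkeq}
\int_MH^F_{r-1}F(\nu)\,\dif A=-\int_MH^F_r\langle X,\nu\rangle\,\dif A .
\end{equation}
\end{lemma}

\begin{proof}
For small $t>0$ we have $J>0$ on $M\times[0,t]$, and $\Psi$ maps this set diffeomorphically onto a shell. One face of the shell is $M$, with outward normal $-\nu$. The other face has outward normal $\nu(p)$ and area element $J(p,t)\,\dif A$ at $\Psi(p,t)$. The divergence theorem for the position vector on the shell reads
\[
(n+1)\int_M\int_0^tF(\nu)J(p,s)\,\dif s\,\dif A
=\int_M\Bigl[\bigl(\langle X,\nu\rangle+tF(\nu)\bigr)J(p,t)-\langle X,\nu\rangle\Bigr]\dif A .
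\]
Both sides are polynomials in $t$. Their coefficients of $t^r$ give
\[
\Bigl(\frac{n+1}{r}-1\Bigr)\binom n{r-1}\int_MH^F_{r-1}F(\nu)\,\dif A=-\binom nr\int_MH^F_r\langle X,\nu\rangle\,\dif A,
\]
and $\frac{n+1-r}{r}\binom n{r-1}=\binom nr$.
\end{proof}

For the second use we need the area formula \cite[3.2.3, 3.2.5]{Fe} in the following form: for a smooth map $\Psi\colon M\times\R\to\R^{n+1}$ and a compact set $Z\subset M\times\R$,
\begin{equation}\label{area}
\Vol\bigl(\Psi(Z)\bigr)\leq\int_Z|\det\dif\Psi|\,\dif t\,\dif A .
\end{equation}

\begin{theorem}\label{ineq}
If $H^F_1\geq1$ on $M$, then $\lambda_{\max}\geq1$ and
\begin{equation}\label{ineqeq}
\int_M\Bigl(1-\frac1{\lambda_{\max}}\Bigr)^{n+1}F(\nu)\,\dif A\leq\int_MF(\nu)\,\dif A-(n+1)V .
\end{equation}
\end{theorem}

\begin{proof}
We have $\lambda_{\max}\geq H^F_1\geq1$, so $Z=\{(p,t):0\leq t\leq1/\lambda_{\max}(p)\}$ is compact. On $Z$ the factors $1-t\lambda_i$ are nonnegative, and their arithmetic mean is $1-tH^F_1\leq1-t$. Hence $0\leq J\leq(1-t)^n$ there. Lemma \ref{cover} shows that $D\subset\Psi(Z)$, so \eqref{jac} and \eqref{area} give
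\begin{align*}
(n+1)V&\leq(n+1)\int_M\int_0^{1/\lambda_{\max}}(1-t)^nF(\nu)\,\dif t\,\dif A\\
&=\int_M\Bigl[1-\Bigl(1-\frac1{\lambda_{\max}}\Bigr)^{n+1}\Bigr]F(\nu)\,\dif A.\qedhere
\end{align*}
\end{proof}

\begin{remark}
This is the computation of \cite{MR}, \cite{HLMG} and \cite{JWXZ} with one step left out. There the range of $t$ is enlarged to $[0,1/H^F_1]$, which discards the left side of \eqref{ineqeq}. That term is what finishes the proof below.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{pf}

At a point $p_0$ where $|X|$ is largest, $h$ is positive definite if $\nu$ is the inner normal and negative definite if it is the outer one. So the $\lambda_i(p_0)$ are nonzero and have a common sign. Let $c$ be the number of that sign with $c^r=H^F_r$. Replace $X$ by $cX$, keeping the map $\nu\colon M\to S^n$. This replaces $S_F$ by $S_F/c$. Now $H^F_r\equiv1$ and all $\lambda_i(p_0)>0$. In particular $\nu$ is the inner normal, since $|X|$ is still largest at $p_0$.

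Lemma \ref{alg} gives $H^F_1\geq1$ and $H^F_{r-1}\geq1$. By the divergence theorem on $D$ and Lemma \ref{mink},
\[
(n+1)V=-\int_M\langle X,\nu\rangle\,\dif A=\int_MH^F_{r-1}F(\nu)\,\dif A\geq\int_MF(\nu)\,\dif A .
\]
So the right side of \eqref{ineqeq} is at most $0$. The integrand on its left side is continuous and nonnegative, whence $\lambda_{\max}\equiv1$. The $\lambda_i$ are then at most $1$ and have mean at least $1$, so they all equal $1$. As $S_F$ is diagonalizable, $S_F=I$.

This says that $\dif(X+\phi\circ\nu)=0$, so $X=a-\phi\circ\nu$ for some $a\in\R^{n+1}$. Every $z\in S^n$ is the inner normal at a minimum point of $\langle X,z\rangle$, and therefore $X(M)=a-W_F$. For the original embedding we obtain $H^F_1=c$ and $X(M)=a/c+\rho W_F$, where $\rho=-1/c=-1/H^F_1$. \qed

\begin{thebibliography}{99}

\bibitem{A} A. D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large V}, Vestnik Leningrad Univ. \textbf{13} (1958), no. 19, 5--8.

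\bibitem{DMMN} M. G. Delgadino, F. Maggi, C. Mihaila and R. Neumayer, \emph{Bubbling with $L^2$-almost constant mean curvature and an Alexandrov-type theorem for crystals}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 1131--1177.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{G} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{SP} J. Gon\c{c}alves da Silva and G. Poggesi, \emph{Optimal quantitative stability for the anisotropic Alexandrov soap bubble theorem and Heintze--Karcher inequality}, arXiv:2610.39365.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, Cambridge Univ. Press, 1934.

\bibitem{HL} Y. J. He and H. Li, \emph{Integral formula of Minkowski type and new characterization of the Wulff shape}, Acta Math. Sin. (Engl. Ser.) \textbf{24} (2008), 697--704.

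\bibitem{HLMG} Y. J. He, H. Li, H. Ma and J. Q. Ge, \emph{Compact embedded hypersurfaces with constant higher order anisotropic mean curvatures}, Indiana Univ. Math. J. \textbf{58} (2009), 853--868.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem{HS} D. Hug and M. Santilli, \emph{Curvature measures and soap bubbles beyond convexity}, arXiv:2204.04909.

\bibitem{JWXZ} X. Jia, G. Wang, C. Xia and X. Zhang, \emph{Alexandrov's theorem for anisotropic capillary hypersurfaces in the half-space}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No. 25; arXiv:2211.02913.

\bibitem{K} N. J. Korevaar, \emph{Sphere theorems via Alexandrov for constant Weingarten curvature hypersurfaces: appendix to a note of A. Ros}, J. Differential Geom. \textbf{27} (1988), 221--223.

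\bibitem{KPW} K.-K. Kwong, S. Parkins and G. Wheeler, \emph{Heintze--Karcher and reverse Alexandrov--Fenchel inequalities via focal geometry}, arXiv:2603.23946.

\bibitem{L} F. Li, \emph{A sharp Heintze--Karcher inequality for immersed hypersurfaces in space forms}, arXiv:2609.29673.

\bibitem{MX} H. Ma and C. Xiong, \emph{Hypersurfaces with constant anisotropic mean curvatures}, J. Math. Sci. Univ. Tokyo \textbf{20} (2013), 335--347.

\bibitem{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

\bibitem{M} F. Morgan, \emph{Planar Wulff shape is unique equilibrium}, Proc. Amer. Math. Soc. \textbf{133} (2005), 809--813.

\bibitem{Ro} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

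\bibitem{XZ} C. Xia and X. Zhang, \emph{ABP estimate and geometric inequalities}, Comm. Anal. Geom. \textbf{25} (2017), 685--708.

\end{thebibliography}

\end{document}
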